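\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Id{\operatorname{Id}}
\def\Im{\operatorname{Im}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\eps{\varepsilon}
\def\complex{{\mathbb C}}
\def\integer{{\mathbb Z}}
\def\nat{{\mathbb N}}
\def\real{{\mathbb R}}
\def\torus{{\mathbb T}}

\begin{document}

\title[Weakly dissipative KAM tori without KAM iteration]
{Analyticity domains of KAM tori under weak dissipation:
a proof by the ordinary implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
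Let $f_{\mu,\eps}$ be an analytic family of maps which multiply a
symplectic form by a factor $\lambda(\eps)$ with $\lambda(0)=1$, and
suppose that $f_{\mu_0,0}$ has a non-degenerate Lagrangian KAM torus.
Calleja, Celletti and de la Llave proved that the torus and the drift
$\mu$ continue analytically to a disc in the $\eps$ plane with a
sequence of small holes, and that the Lindstedt series is asymptotic to
this continuation.

We give a short, self-contained proof of their theorem, with no Newton
iteration and no order by order construction. We treat the sequence of
inverse small divisors as an independent variable in a Banach space. One
application of the ordinary implicit function theorem shows that the
torus and the drift are holomorphic functions of this variable and of
$\eps$. The equation to which it is applied is obtained by the
paraproduct method of Alazard and Shao, carried out in spaces of analytic
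functions where the necessary estimates follow from the triangle
inequality. The same argument gives exponentially small holes and Gevrey
bounds for the series.
\end{abstract}

\maketitle

\section{Introduction}

A mechanical system with a friction proportional to the velocity does not
preserve the symplectic form, but it rescales the form by a constant. Such
systems are called \emph{conformally symplectic}. They occur in Celestial
Mechanics and in discounted variational problems, often with a very weak
friction. It is then natural to expand their quasi-periodic solutions, of
a given frequency $\omega$, in powers of a parameter $\eps$ which measures
the distance from the Hamiltonian case. The difficulty is that the
conformal factor $\lambda(\eps)$ enters the small divisors
$\lambda(\eps)-e^{2\pi i k\cdot\omega}$, whose zeros accumulate at $\eps=0$.

Calleja, Celletti and de la Llave \cite{CCL15} showed that a
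non-degenerate KAM torus can nevertheless be continued analytically to a
set $\G_{r_0}$ which fills most of a disc, and that the formal expansion
(the Lindstedt series) is asymptotic to the continuation. This is the main
result of their paper; we restate it as Theorem~\ref{main}. Our purpose is
to give a simpler proof.

\subsection{Earlier work}

The proof in \cite{CCL15} first constructs the Lindstedt series
recursively. A truncation of the series is then used to start the Newton
iteration of an a-posteriori KAM theorem, whose dependence on the
Diophantine constant of $\lambda(\eps)$ has to be tracked. A local
uniqueness theorem identifies the solutions which come from different
truncations. The convergence of the iteration and the uniqueness are taken
from \cite{CCL13}.

We do not know of another proof of the full statement. The extension to
whiskered tori in \cite{CCL19} follows the same plan. Massetti \cite{Mas16}
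obtains invariant tori of dissipative maps from a normal form, by means of
a hard inverse function theorem. Bustamante and de la Llave
\cite{BL22,BL23} prove Gevrey bounds for the formal series when the
nonlinearity is a trigonometric polynomial; the argument of \cite{BL23} is
elementary, but it concerns only the formal series.

The idea of replacing a Nash--Moser iteration by the paraproducts of Bony
\cite{Bon81} goes back to H\"ormander \cite{Hor90}. Alazard and Shao
\cite{AS23} used it to construct invariant tori of Sobolev class for
Hamiltonian flows by a fixed point argument, relying on the
Littlewood--Paley calculus. Their paper is the closest to ours in method.
We take from it the plan of Section~\ref{sec:KAM}: solve a modified
equation which loses no regularity, and then show that the error of
invariance is at most half of itself. The geometric input is the
\emph{automatic reducibility} of \cite{LGJV05,CCL13}, which we prove again
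in Lemma~\ref{lem:red}. Paraproducts were combined with concave Gevrey
weights in \cite{BMM16}. The inverse of a cohomology operator was studied
as a function of a complex multiplier in \cite{MS03}.

\subsection{Description of the argument}

The simplification comes from three observations.

\begin{itemize}
\item[$(i)$] On $\G_{r_0}$ the Diophantine constant of $\lambda(\eps)$ is
unbounded, but it becomes bounded if the exponent is increased
(Lemma~\ref{lem:div}). So there is no need for an approximation of high
order: one can perturb directly from the torus at $\eps=0$.

\item[$(ii)$] For absolutely convergent Fourier series with the weights
$e^{2\pi\rho'|k|+s\sqrt{|k|}}$, the calculus of paraproducts reduces to two
inequalities for the square root (Lemma~\ref{lem:para}). No
Littlewood--Paley theory is needed, and the tori are analytic in a strip
which stays fixed throughout the proof.

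\item[$(iii)$] The sequence $R(\lambda)$ of inverse divisors can be treated
as an independent variable in a Banach space. The torus and the drift are
then given by
\[
\Phi\big(\eps,R(\lambda(\eps))\big),
\]
where $\Phi$ is holomorphic in a full ball (Theorem~\ref{thm:Phi}). They
inherit continuity, analyticity and an asymptotic expansion from the
explicit function $R$, which is expanded by the geometric series.
\end{itemize}

Besides elementary analysis, the proof uses two textbook facts about complex
Banach spaces \cite[Chapters X and XI]{Die60}. The \emph{implicit function
theorem} says that if $\HH(x,y)$ is holomorphic near a zero $(x_0,y_0)$ and
$D_x\HH(x_0,y_0)$ is an isomorphism, then $\HH(\Phi(y),y)=0$ for a map $\Phi$
which is holomorphic near $y_0$ and satisfies $\Phi(y_0)=x_0$. The
\emph{Fredholm alternative} says that the sum of an isomorphism and a compact
operator is an isomorphism as soon as it is injective.

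Section~\ref{sec:def} introduces the spaces and proves $(i)$ and $(ii)$.
Section~\ref{sec:inv} gives the hypotheses and the invariance equation, and
Section~\ref{sec:main} states the main result. We establish $(iii)$ in
Section~\ref{sec:KAM} and finish the proof in Section~\ref{sec:proof}.
Section~\ref{sec:further} contains two by-products, and
Appendix~\ref{sec:frame} removes a tacit assumption on the frame along the
torus.

\section{Some definitions and elementary estimates}\label{sec:def}

Let $\torus^d_\rho$ be the set of $\theta\in\complex^d/\integer^d$ with
$|\Im\theta_j|\le\rho$ for all $j$. We denote by $\A_\rho$ the space of
continuous functions on $\torus^d_\rho$ which are holomorphic in the
interior, with the supremum norm. Vectors carry the maximum norm and
matrices the corresponding operator norm, except that
$|k|=|k_1|+\dots+|k_d|$ for $k\in\integer^d$. The frequency
$\omega\in\real^d$ is fixed. We write $T_\omega(\theta)=\theta+\omega$ and
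$u^+=u\circ T_\omega$, and $\overline u$ is the average of $u$ over
$\torus^d$.

Fix a width $\rho'>0$. For $s\ge0$, let $X_s$ be the space of scalar, vector
or matrix valued functions $u=\sum_k\hat u_ke^{2\pi ik\cdot\theta}$ such that
\[
\|u\|_s=\sum_{k\in\integer^d}|\hat u_k|\,e^{2\pi\rho'|k|+s\sqrt{|k|}}<\infty .
\]
The exponent is subadditive in $k$, so $X_s$ is a Banach algebra. It embeds
continuously in $\A_{\rho'}$, and it contains every function which is
holomorphic near $\torus^d_{\rho'}$. The shift $u\mapsto u^+$ is an isometry
of $X_s$, and differentiation is bounded from $X_{s+1}$ to $X_s$.

Let $Y$ be the Banach space of complex sequences $R=(R_k)_{k\in\integer^d}$
with
\[
\|R\|_Y=\sup_k|R_k|\,e^{-\sqrt{|k|}}<\infty .
\]
We let $R$ act on functions by multiplying $\hat u_k$ by $R_k$. Then
\begin{equation}\label{loss}
\|Ru\|_s\le\|R\|_Y\,\|u\|_{s+1}.
\end{equation}
If $R_k$ grows at most polynomially, then $R$ is a limit in $Y$ of finitely
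supported sequences, so that $R:X_{s+1}\to X_s$ is compact.

\subsection{Diophantine properties}

Put $z_k=e^{2\pi ik\cdot\omega}$ for $k\ne0$, and $z_0=0$. With this
convention, the operator
\[
\LL_\lambda u=\lambda u-u^++\overline u
\]
multiplies $\hat u_k$ by $\lambda-z_k$. Its inverse is given by the sequence
\[
R(\lambda)=\big((\lambda-z_k)^{-1}\big)_{k\in\integer^d}.
\]
Fix $\tau>0$ and, following \cite{CCL15}, let
\[
\nu(\lambda)=\sup_{k\ne0}|\lambda-z_k|^{-1}|k|^{-\tau}\in(0,\infty].
\]
We assume throughout:

\smallskip
\noindent{\bf H1} The frequency is Diophantine, that is,
$\nu_0=\nu(1)<\infty$.
\smallskip

For $B>0$ we define the closed set
\[
\Lambda_B=\big\{\lambda\in\complex:\
|\lambda-z_k|\ge B^{-1}e^{-\sqrt{|k|}/3}\ \text{ for all }k\in\integer^d\big\}.
\]

\begin{lemma}\label{lem:div}
Given $A>0$ and $m\in\nat$, there is $B>0$ with the following properties.
\begin{itemize}
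\item[(a)] The set $\Lambda_B$ contains every $\lambda$ such that
$|\lambda-1|\le\frac12$ and $\nu(\lambda)|\lambda-1|^{m+1}\le A$. It also
contains the half-line $[1,\infty)$.
\item[(b)] The map $R:\Lambda_B\to Y$ is Lipschitz, and it is holomorphic in
the interior of $\Lambda_B$. For $N\in\nat$ and $\lambda\in\Lambda_B$,
\[
\Big\|R(\lambda)-\sum_{n=0}^N(1-\lambda)^nR(1)^{n+1}\Big\|_Y
\le C_N|\lambda-1|^{N+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ satisfy the two inequalities. Then
$|\lambda-z_0|^{-1}\le2$. Let $k\ne0$. If
$|\lambda-1|\le(2\nu_0|k|^\tau)^{-1}$, then {\bf H1} gives
$|\lambda-z_k|^{-1}\le2\nu_0|k|^\tau$. Otherwise
\[
|\lambda-z_k|^{-1}\le\nu(\lambda)|k|^\tau\le A\,(2\nu_0|k|^\tau)^{m+1}|k|^\tau .
\]
These bounds are polynomial in $|k|$ and independent of $\lambda$, so a large
$B$ will do. In particular $1\in\Lambda_B$. For real $\lambda\ge1$ we have
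$|\lambda-z_k|\ge|1-z_k|$, and hence $\lambda\in\Lambda_B$.

(b) For $\lambda,\lambda_0\in\Lambda_B$ we have, entry by entry,
\[
R(\lambda)-\sum_{n=0}^N(\lambda_0-\lambda)^nR(\lambda_0)^{n+1}
=(\lambda_0-\lambda)^{N+1}R(\lambda_0)^{N+1}R(\lambda).
\]
When $N=0$ or $1$, the norm of $R(\lambda_0)^{N+1}R(\lambda)$ in $Y$ is at
most $B^{N+2}$. This gives the Lipschitz bound and the complex
differentiability. When $\lambda_0=1$, the same norm is bounded on
$\Lambda_B$ for each $N$, because $R(1)$ grows polynomially.
\end{proof}

\subsection{Estimates of paraproducts}

The \emph{paraproduct} $\Pi_\varphi u$ is the part of the product
$\varphi u$ in which $u$ has the higher frequency:
\[
\Pi_\varphi u=\sum_{|j|\le|k|}\hat\varphi_j\,\hat u_k\,e^{2\pi i(j+k)\cdot\theta}.
\]
Clearly $(\Pi_\varphi u)^+=\Pi_{\varphi^+}u^+$, and $\Pi_\varphi u=\varphi u$
when $\varphi$ is constant. For a function $g(\theta,v,p)$, where $v$ and $p$
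are finite dimensional complex variables, we write $g[u,p]$ for the function
$\theta\mapsto g(\theta,u(\theta),p)$.

\begin{lemma}\label{lem:para}
\ \begin{itemize}
\item[(a)] $\|\Pi_\varphi u\|_s\le\|\varphi\|_{s/2}\|u\|_s$ for all $s\ge0$.
\item[(b)] $\|\Pi_\varphi\Pi_\psi u-\Pi_{\varphi\psi}u\|_{11}
\le\|\varphi\|_8\|\psi\|_8\|u\|_8$.
\item[(c)] Let $g$ be holomorphic near
$\torus^d_{\rho'}\times\{0\}\times\{0\}$. For each $s\ge0$, $g[u,p]\in X_s$
depends holomorphically on small $u\in X_s$ and small $p$. Moreover,
\[
g[u,p]-\Pi_{D_vg[u,p]}\,u
\]
is a holomorphic function of small $u\in X_8$ and small $p$, with values in
$X_{11}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the inequality
$\sqrt{|j|+|k|}\le\frac12\sqrt{|j|}+\sqrt{|k|}$, which holds for $|j|\le|k|$.

Call an entry of a tuple $(k_0,\dots,k_n)$ of integer vectors
\emph{dominant} if its norm is larger than the sum of the norms of the other
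entries. Let $\Sigma=\sum|k_l|$. If no entry is dominant, then
$|k_l|\le\Sigma/2$ for all $l$, so $\Sigma\le\sqrt{\Sigma/2}\,\sum\sqrt{|k_l|}$.
Since $11<8\sqrt2$, it follows that
\begin{equation}\label{gain}
11\sqrt{|k_0+\dots+k_n|}\le8\sqrt{2\Sigma}\le8\sum_l\sqrt{|k_l|}.
\end{equation}
Now expand a product $h_0\cdots h_n$ in Fourier series, and multiply the term
with frequencies $(k_0,\dots,k_n)$ by a coefficient $c(k_0,\dots,k_n)$. By
\eqref{gain}, \emph{if $c$ vanishes on the tuples with a dominant entry, the
resulting function has norm at most $\sup|c|\,\prod\|h_l\|_8$ in $X_{11}$.}

(b) The frequencies $(k_0,k_1,k_2)$ of $\varphi,\psi,u$ occur in
$\Pi_\varphi\Pi_\psi u$ when $|k_1|\le|k_2|$ and $|k_0|\le|k_1+k_2|$. They
occur in $\Pi_{\varphi\psi}u$ when $|k_0+k_1|\le|k_2|$. If $k_2$ is dominant,
they occur in both. If $k_0$ or $k_1$ is dominant, they occur in neither. So
the preceding observation applies with $|c|\le1$.

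(c) We may assume that $g$ is scalar. Write
$g=\sum g_{\beta\gamma}(\theta)v^\beta p^\gamma$. The Cauchy estimates in a
strip slightly wider than $\torus^d_{\rho'}$ give
$\|g_{\beta\gamma}\|_s\le C_s\delta^{-|\beta|-|\gamma|}$ for some $\delta>0$.
This proves the first assertion, since $X_s$ is a Banach algebra.

For the second, write $g_{\beta\gamma}u^\beta=h_0h_1\cdots h_n$, where
$n=|\beta|$, $h_0=g_{\beta\gamma}$, and $h_1,\dots,h_n$ are components of $u$.
Let $H_i=\prod_{l\ne i}h_l$. This monomial contributes $p^\gamma$ times
\begin{equation}\label{monomial}
h_0\cdots h_n-\sum_{i=1}^n\Pi_{H_i}h_i
=\Pi_{H_0}h_0+\Big(h_0\cdots h_n-\sum_{i=0}^n\Pi_{H_i}h_i\Big).
\end{equation}
The expression in parentheses has the coefficient
\[
c=1-\#\Big\{i:\ \Big|\sum_{l\ne i}k_l\Big|\le|k_i|\Big\},\qquad |c|\le n .
\]
If $k_j$ is dominant, then $i=j$ is counted. No other $i$ is counted, because
\[
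\Big|\sum_{l\ne i}k_l\Big|\ge|k_j|-\sum_{l\ne i,j}|k_l|>|k_i| .
\]
So $c=0$ on such tuples. Using (a) for $\Pi_{H_0}h_0$, we conclude that
\eqref{monomial} is a continuous polynomial in $u\in X_8$ whose norm in
$X_{11}$ is at most $(n+1)\|g_{\beta\gamma}\|_{11}\|u\|_8^n$. The sum over
$\beta$ and $\gamma$ converges uniformly for $\|u\|_8,|p|\le\delta/2$.
\end{proof}

The numbers $8$ and $11$ are chosen for the following count. The unknown will
lie in $X_9$ and its derivative in $X_8$. The remainders then lie in $X_{11}$,
and two divisions by small divisors bring them back to $X_9$.

\section{The invariance equation and its normalization}\label{sec:inv}

\subsection{The hypotheses}

The phase space is a domain in $\torus^d\times\real^d$, complexified in
$\complex^d/\integer^d\times\complex^d$. It carries an analytic symplectic
form $\Omega_x(\xi,\eta)=\xi^\top J(x)\eta$. Given maps $f_{\mu,\eps}$, with
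$\mu\in\complex^d$ and $\eps\in\complex$, we look for an embedding $K$ of the
torus and a drift $\mu$ such that
\begin{equation}\label{invariance}
f_{\mu,\eps}\circ K=K\circ T_\omega .
\end{equation}
The difference of two nearby points of the phase space is regarded as a small
vector in $\complex^{2d}$.

\smallskip
\noindent{\bf H2} For $\eps=0$, equation \eqref{invariance} has a solution
$(K_0,\mu_0)$, where $K_0\in\A_\rho$ is a Lagrangian embedding of $\torus^d$:
$DK_0^\top J(K_0)DK_0=0$. For every $\theta$ in the interior of
$\torus^d_\rho$, the form $\Omega$ is holomorphic near $K_0(\theta)$, and
$f_{\mu,\eps}(x)$ is holomorphic in $(x,\mu,\eps)$ near
$(K_0(\theta),\mu_0,0)$.

\smallskip
\noindent{\bf H$\lambda$} We have $f_{\mu,\eps}^*\Omega=\lambda(\eps)\Omega$,
that is,
\begin{equation}\label{conformal}
Df_{\mu,\eps}^\top\,J(f_{\mu,\eps})\,Df_{\mu,\eps}=\lambda(\eps)J .
\end{equation}
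The factor is analytic, and $\lambda(\eps)=1+\alpha\eps^a+O(|\eps|^{a+1})$
with $\alpha\ne0$ and $a\ge1$ an integer.
\smallskip

Along $K_0$ we use the frame of \cite{CCL15},
\begin{equation}\label{Mdef}
M=\big[\,DK_0\ \big|\ J(K_0)^{-1}DK_0N_0\,\big],\qquad
N_0=(DK_0^\top DK_0)^{-1}.
\end{equation}
As in that paper, we take the inverses in \eqref{Mdef} to exist in the
interior of $\torus^d_\rho$. (Appendix~\ref{sec:frame} shows that it is enough
to have them on the real torus.) Since $K_0$ is Lagrangian,
\begin{equation}\label{Mprop}
M\begin{pmatrix}\Id\\0\end{pmatrix}=DK_0,\qquad
DK_0^\top J(K_0)\,M=\begin{pmatrix}0&\Id\end{pmatrix}.
\end{equation}
In particular $M$ is invertible. Differentiating \eqref{invariance} and then
using \eqref{conformal}, we get
\begin{equation}\label{exact}
\begin{split}
Df_{\mu_0,0}(K_0)\,DK_0&=DK_0^+,\\
\big(DK_0^\top J(K_0)\big)^+Df_{\mu_0,0}(K_0)&=DK_0^\top J(K_0).
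\end{split}
\end{equation}
By \eqref{Mprop}, these identities say that
\[
F_0=(M^+)^{-1}Df_{\mu_0,0}(K_0)\,M=\begin{pmatrix}\Id&S_0\\0&\Id\end{pmatrix}
\]
for some $d\times d$ matrix function $S_0$. We also put
$\widetilde A=(M^+)^{-1}D_\mu f_{\mu_0,0}(K_0)$. For a vector or a matrix with
$2d$ rows, the subscripts $1$ and $2$ denote its upper and lower halves.

\smallskip
\noindent{\bf HND} The averages $\overline{S_0}$ and
$\overline{\widetilde A_2}$ are invertible matrices.
\smallskip

This is the non-degeneracy condition of \cite{CCL15}. Indeed, the explicit
formula for $S_0$ used there follows by multiplying
$Df_{\mu_0,0}(K_0)M=M^+F_0$ on the left by $(N_0DK_0^\top)^+$, and the matrix
required there to be invertible is block triangular with diagonal blocks
$\overline{S_0}$ and $\overline{\widetilde A_2}$.

\subsection{The equation in the frame $M$}

Write $K=K_0+Mu$ and $\mu=\mu_0+\sigma$, and let
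\[
g(\theta,v,\sigma,\eps)=M^+(\theta)^{-1}
\Big(f_{\mu_0+\sigma,\eps}\big(K_0(\theta)+M(\theta)v\big)-K_0^+(\theta)\Big).
\]
For any $\rho'<\rho$, Lemma~\ref{lem:para}(c) applies to $g$, with
$p=(\sigma,\eps)$. We have
\begin{equation}\label{Edef}
f_{\mu,\eps}\circ K=K^++M^+E,\qquad E=E(u,\sigma,\eps)=g[u,\sigma,\eps]-u^+ .
\end{equation}
Thus \eqref{invariance} becomes $E=0$, and $E(0,0,0)=0$. As in \cite{CCL15},
we fix the origin of the angles by requiring $\overline{u_1}=0$, and we then
call $u$ and $K$ \emph{normalized}.

The derivative of $E$ with respect to $(u,\sigma)$ at the origin is
\[
E'(u,\sigma)=F_0u-u^++\widetilde A\sigma .
\]
Condition {\bf HND} is used only through the following lemma.

\begin{lemma}\label{lem:kernel}
If $u$ is continuous and normalized and $E'(u,\sigma)=0$, then $u=0$ and
$\sigma=0$.
\end{lemma}

\begin{proof}
The lower half of the equation is $u_2-u_2^++\widetilde A_2\sigma=0$. Its
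average gives $\sigma=0$. Hence $u_2=u_2^+$, and $u_2$ is constant by
{\bf H1}. The upper half is now $u_1-u_1^++S_0u_2=0$, and its average gives
$u_2=0$. So $u_1$ is a constant, which is zero by the normalization.
\end{proof}

\section{Statement of the main result, Theorem~\ref{main}}\label{sec:main}

For $A>0$, $m\in\nat$ and small $r_0>0$, the domain introduced in
\cite{CCL15} is
\[
\G_{r_0}=\big\{\eps\in\complex:\ |\eps|\le r_0,\quad
\nu(\lambda(\eps))\,|\lambda(\eps)-1|^{m+1}\le A\big\}.
\]

\begin{theorem}[Calleja, Celletti, de la Llave]\label{main}
Assume {\bf H1}, {\bf H2}, {\bf H$\lambda$} and {\bf HND}.

\medskip
A) There are formal series $\sum_{j\ge0}K_j\eps^j$ and
$\sum_{j\ge0}\mu_j\eps^j$, starting with $K_0$ and $\mu_0$, which solve
\eqref{invariance} in the following sense. For all $0<\rho'<\rho$ and
$N\in\nat$, the $K_j$ belong to $\A_{\rho'}$, and the sums
$K^{[\le N]}_\eps$, $\mu^{[\le N]}_\eps$ of the terms with $j\le N$ satisfy
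\begin{equation}\label{formal}
\big\|f_{\mu^{[\le N]}_\eps,\eps}\circ K^{[\le N]}_\eps
-K^{[\le N]}_\eps\circ T_\omega\big\|_{\A_{\rho'}}\le C_N|\eps|^{N+1}
\end{equation}
for all small $\eps\in\complex$. There is exactly one such pair of series
whose truncations are normalized.

\medskip
B) Let $A>0$, $m\in\nat$ and $0<\rho'<\rho$. For $r_0$ sufficiently small,
there are functions $\eps\mapsto K_\eps\in\A_{\rho'}$ and
$\eps\mapsto\mu_\eps\in\complex^d$, continuous on $\G_{r_0}$ and analytic in
its interior, such that $K_\eps$ is normalized and
\[
f_{\mu_\eps,\eps}\circ K_\eps=K_\eps\circ T_\omega,\qquad\eps\in\G_{r_0}.
\]
The normalized series of part A) are their asymptotic expansions: for every
$N\in\nat$ and all $\eps\in\G_{r_0}$,
\begin{equation}\label{asymptotic}
\big\|K_\eps-K^{[\le N]}_\eps\big\|_{\A_{\rho'}}
+\big|\mu_\eps-\mu^{[\le N]}_\eps\big|\le C_N|\eps|^{N+1}.
\end{equation}
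\end{theorem}

\begin{remark}
The radius $r_0$ does not depend on $N$. It depends on $\rho'$, as it does in
\cite{CCL15}, where the smallness condition of the a-posteriori theorem
involves the loss of width. If the hypotheses hold in a slightly wider strip,
one radius serves for all $\rho'\le\rho$.

In general the dependence cannot be avoided. Take $d=1$, $K_0=(\theta,0)$, and
conjugate the maps $(x,y)\mapsto(x+\omega+y,(1+\eps)y+\mu)$ by
\[
\Psi_\eps(x,y)=\Big(x,\ y+\frac{\eps}{\cosh2\pi\rho-\eps-\cos2\pi x}\Big).
\]
Every small $\eps>0$ lies in $\G_{r_0}$. For such $\eps$ the solutions near
$K_0$ are $\Psi_\eps(\theta+c,0)$ with $c$ small, and they have a pole in the
interior of $\torus_\rho$.
\end{remark}

\section{The torus as a holomorphic function of the inverse divisors}
\label{sec:KAM}

We fix $0<\rho'<\rho$ and use the spaces $X_s$ of this width.

\begin{theorem}\label{thm:Phi}
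Under the hypotheses of Theorem~\ref{main}, there are an open ball $\V$
centered at $(0,R(1))$ in $\complex\times Y$ and a holomorphic map
$\Phi:\V\to X_9\times\complex^d$, vanishing at the center, with the following
property. Whenever $(\eps,R(\lambda(\eps)))\in\V$, the pair
\[
(u,\sigma)=\Phi\big(\eps,R(\lambda(\eps))\big)
\]
satisfies $E(u,\sigma,\eps)=0$ and $\overline{u_1}=0$.
\end{theorem}

In the proof, $(u,\sigma,\eps)$ ranges over a sufficiently small ball $\B$
centered at the origin of $X_9\times\complex^d\times\complex$, and the
constants $C$ are uniform on $\B$. We abbreviate $f=f_{\mu_0+\sigma,\eps}$,
$\lambda=\lambda(\eps)$ and $K=K_0+Mu$. By Lemma~\ref{lem:para}(c), the map
$E:\B\to X_9$ is holomorphic.

\subsection{Automatic reducibility}

Define
\[
F=D_vg[u,\sigma,\eps]=(M^+)^{-1}Df(K)M,
\]
\[
P=M^{-1}DK,\qquad Q=DK^\top J(K)M .
\]
Let $G$ be the $2d\times2d$ matrix whose upper half is
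$\begin{pmatrix}P_1^{-1}&0\end{pmatrix}$ and whose lower half is $Q$. At the
origin, \eqref{Mprop} gives $P_1=\Id$ and $G=\Id$, so these two matrices are
invertible in $X_8$ when $\B$ is small. Finally, write
\[
\Gamma=G^+FG^{-1}=\begin{pmatrix}\Id&S\\0&\lambda\Id\end{pmatrix}+Z,
\]
where $S$ is the upper right block of $\Gamma$. All these matrices are bounded
holomorphic functions on $\B$ with values in $X_8$. At the origin,
$\Gamma=F_0$, $S=S_0$ and $Z=0$.

\begin{lemma}\label{lem:red}
If $R(\lambda)\in Y$, then $\|Z\|_7\le C\,(1+\|R(\lambda)\|_Y)\,\|E\|_9$.
\end{lemma}

\begin{proof}
Write $\varphi\approx\psi$ when $\|\varphi-\psi\|_8\le C\|E\|_9$.
Differentiating \eqref{Edef} with respect to $\theta$ gives
$Df(K)DK\approx DK^+$. The map $v\mapsto J(K_0^++M^+v)$ is holomorphic, hence
Lipschitz, near the origin of $X_9$. Comparing its values at $u^++E$ and at
$u^+$ gives $J(f\circ K)\approx J(K^+)$. Therefore, by \eqref{conformal},
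\[
\lambda\,DK^\top J(K)=\big(Df(K)DK\big)^\top J(f\circ K)\,Df(K)
\approx\big(DK^\top J(K)\big)^+Df(K).
\]
In the frame $M$, we have shown that
\begin{equation}\label{PQ}
FP\approx P^+,\qquad Q^+F\approx\lambda Q .
\end{equation}

The matrix $\Theta=QP=DK^\top J(K)DK$ represents the form $K^*\Omega$. This
form is exact on $\torus^d$, because $\Omega$ is closed, $K_0^*\Omega=0$, and
$K_0+tMu$ is a homotopy from $K_0$ to $K$. Hence $\overline\Theta=0$. By
\eqref{PQ}, $\Theta^+\approx Q^+FP\approx\lambda\Theta$. Thus
$\LL_\lambda\Theta\approx0$, and \eqref{loss} yields
\begin{equation}\label{Theta}
\|\Theta\|_7\le C\,\|R(\lambda)\|_Y\,\|E\|_9 .
\end{equation}

By the definition of $G$, we have $GP=\binom{\Id}{\Theta}$ and
$Q=\begin{pmatrix}0&\Id\end{pmatrix}G$. So \eqref{PQ} becomes
\[
\Gamma\begin{pmatrix}\Id\\ \Theta\end{pmatrix}
\approx\begin{pmatrix}\Id\\ \Theta^+\end{pmatrix},\qquad
\begin{pmatrix}0&\Id\end{pmatrix}\Gamma
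\approx\begin{pmatrix}0&\lambda\Id\end{pmatrix}.
\]
With \eqref{Theta}, this bounds the left half and the lower half of $Z$. The
remaining block of $Z$ is zero.
\end{proof}

\subsection{An equation with no loss of regularity}

Let $w=\Pi_Gu\in X_9$, and define
\[
r=\Pi_{G^+}\,g[u,\sigma,\eps]-\Pi_\Gamma w-\overline w .
\]
Since $\Pi_{G^+}u^+=w^+$, we have the identity
\begin{equation}\label{identity}
\Pi_{G^+}E-\Pi_Zw=\T w+r,\qquad
\T=\begin{pmatrix}\LL_1&\Pi_S\\0&\LL_\lambda\end{pmatrix}.
\end{equation}
The function $r$ is more regular than $u$. Indeed, $G^+F=\Gamma G$, so
\[
\begin{split}
r={}&\Pi_{G^+}\big(g[u,\sigma,\eps]-\Pi_Fu\big)
+\big(\Pi_{G^+}\Pi_F-\Pi_{G^+F}\big)u\\
&-\big(\Pi_\Gamma\Pi_G-\Pi_{\Gamma G}\big)u-\overline w .
\end{split}
\]
By Lemma~\ref{lem:para}, each of the four terms is a holomorphic map from
$\B$ to $X_{11}$.

Now let $R\in Y$ be an independent variable, and put
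\begin{equation}\label{Hdef}
\HH(u,\sigma;\eps,R)=w+
\begin{pmatrix}R(1)&-R(1)\,\Pi_S\,R\\0&R\end{pmatrix}r .
\end{equation}
By \eqref{loss} and Lemma~\ref{lem:para}(a), $\HH$ is holomorphic from
$\B\times Y$ to $X_9$. When $R=R(\lambda(\eps))$, the matrix in \eqref{Hdef}
is a right inverse of $\T$, and \eqref{identity} gives
\begin{equation}\label{TH}
\T\,\HH\big(u,\sigma;\eps,R(\lambda(\eps))\big)=\Pi_{G^+}E-\Pi_Zw .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Phi}}

Restrict $u$ to the closed subspace $X_9^0\subset X_9$ of normalized
functions. At the origin $w=r=0$, so $\HH$ vanishes at $(0,0;0,R(1))$. Let
$\HH':X_9^0\times\complex^d\to X_9$ be its derivative with respect to
$(u,\sigma)$ at that point.

The term $w$ in \eqref{Hdef} contributes $(u,\sigma)\mapsto u$ to $\HH'$. The
other term contributes a compact operator, because $R(1):X_{10}\to X_9$ is
compact. Hence $\HH'$ is a compact perturbation of the isomorphism
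$(u,\sigma)\mapsto u+\binom{\sigma}{0}$. Next, set $\eps=0$ in \eqref{TH} and
differentiate at the origin, where $G=\Id$ and $\HH$, $E$, $Z$, $w$ vanish.
We obtain $\T\HH'=E'$, so $\HH'$ is injective by Lemma~\ref{lem:kernel}. By
the Fredholm alternative, $\HH'$ is an isomorphism. The implicit function
theorem provides a ball $\V$ and a holomorphic map
$\Phi:\V\to X_9^0\times\complex^d$, vanishing at the center, such that
$\HH(\Phi(\eps,R);\eps,R)=0$.

Suppose that $(\eps,R)\in\V$ and $R=R(\lambda(\eps))$, and take
$(u,\sigma)=\Phi(\eps,R)$. Then \eqref{TH} gives
$E=\Pi_{\Id-G^+}E+\Pi_Zw$. By Lemmas~\ref{lem:para}(a) and \ref{lem:red},
\[
\|E\|_9\le\Big(\|\Id-G\|_8+C\,(1+\|R\|_Y)\,\|w\|_9\Big)\,\|E\|_9 .
\]
The factor in parentheses tends to zero as $(\eps,R)$ tends to $(0,R(1))$.
After shrinking $\V$, it is at most $\frac12$. Hence $E=0$. \qed

\section{Proof of A) and B) in Theorem~\ref{main}}\label{sec:proof}

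\subsection{Proof of B)}

Take $B$ from Lemma~\ref{lem:div}, and consider the compact set
\[
\D=\{\eps\in\complex:\ |\eps|\le r_0,\ \lambda(\eps)\in\Lambda_B\}.
\]
For small $r_0$, Lemma~\ref{lem:div} shows that $\G_{r_0}\subset\D$, and that
$y(\eps)=(\eps,R(\lambda(\eps)))$ lies in $\V$ for all $\eps\in\D$. Define
\[
(u_\eps,\sigma_\eps)=\Phi(y(\eps)),\qquad
K_\eps=K_0+Mu_\eps,\qquad\mu_\eps=\mu_0+\sigma_\eps .
\]
By Theorem~\ref{thm:Phi}, this is a normalized solution of \eqref{invariance}.

The function $\lambda$ is not constant, so it is an open map. It therefore
sends the interior of $\D$ into that of $\Lambda_B$, and by
Lemma~\ref{lem:div}(b) our solution is continuous on $\D$ and analytic in the
interior. Since $[1,\infty)\subset\Lambda_B$, it also follows that $0$ is an
accumulation point of $\D$.

By Lemma~\ref{lem:div}(b), $y$ differs on $\D$ by $O(|\eps|^{N+1})$ from
\[
y^{(N)}(\eps)=\Big(\eps,\ \sum_{n=0}^N(1-\lambda(\eps))^nR(1)^{n+1}\Big),
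\]
which is holomorphic in a full neighborhood of $0$. As $\Phi$ is locally
Lipschitz, $\Phi\circ y$ differs by $O(|\eps|^{N+1})$ from the Taylor
polynomial $(u^{[\le N]}_\eps,\sigma^{[\le N]}_\eps)$ of degree $N$ of
$\Phi\circ y^{(N)}$. This estimate holds near $0$, and hence on all of $\D$ by
compactness. Because $0$ is an accumulation point of $\D$, these polynomials
are the truncations of a single formal series. It has no constant term, and
its coefficients lie in $X_9^0\times\complex^d$. We obtain \eqref{asymptotic}
with
\[
K^{[\le N]}_\eps=K_0+Mu^{[\le N]}_\eps,\qquad
\mu^{[\le N]}_\eps=\mu_0+\sigma^{[\le N]}_\eps .
\]
It remains to see that these series have the properties stated in A).

\subsection{Proof of A)}

The function
$\eps\mapsto E(u^{[\le N]}_\eps,\sigma^{[\le N]}_\eps,\eps)\in X_9$ is
holomorphic near $0$. It is $O(|\eps|^{N+1})$ along $\D$, because $E$ is
locally Lipschitz and vanishes at $(u_\eps,\sigma_\eps,\eps)$. Since $0$ is an
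accumulation point of $\D$, its Taylor coefficients of order at most $N$
vanish. By \eqref{Edef}, this proves \eqref{formal} for the chosen $\rho'$.

Suppose that two normalized formal solutions first differ at order $j\ge1$.
Comparing the coefficients of $\eps^j$ in $E$, on the real torus, we find that
the difference of their $j$-th coefficients is annihilated by $E'$. This
contradicts Lemma~\ref{lem:kernel}. So the normalized series are unique. In
particular they do not depend on $A$, $m$ or $\rho'$, and A) holds for every
$\rho'<\rho$. \qed

\section{Further properties of the domain and of the series}\label{sec:further}

\subsection{A larger domain of analyticity}

We proved B) on the set $\D\supset\G_{r_0}$. In the $\lambda$ plane, the hole
around $z_k$, $k\ne0$, is a disc of radius $B^{-1}e^{-\sqrt{|k|}/3}$. By
{\bf H1}, this radius is at most
\[
B^{-1}\exp\big(-c\,|z_k-1|^{-1/(2\tau)}\big),\qquad
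c=\tfrac13\,\nu_0^{-1/(2\tau)}.
\]
Exponential smallness of this kind was conjectured in
\cite[Remark 1]{CCL15}.

\subsection{Gevrey bounds}

The exponent $2\tau/a$ below was obtained in \cite{BL22} for dissipative
standard maps whose potential is a trigonometric polynomial. It was
conjectured in \cite{BL23} that Gevrey bounds hold for analytic potentials.
For tori of maximal dimension, this follows from Theorem~\ref{thm:Phi}.

\begin{proposition}
Under the hypotheses of Theorem~\ref{main}, for each $0<\rho'<\rho$ there is
$C>0$ such that the normalized series satisfy
\[
\|K_j\|_{\A_{\rho'}}+|\mu_j|\le C^j\,(j!)^{2\tau/a},\qquad j\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\sum y_j\eps^j$ be the asymptotic expansion of $y(\eps)$. The entries of
the $Y$ component of $y_j$ are the $j$-th Taylor coefficients of the functions
$(\lambda(\eps)-z_k)^{-1}$. Put $t=1+|k|$. By {\bf H1} and {\bf H$\lambda$},
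such a function is holomorphic and bounded by $Ct^\tau$ for
$|\eps|\le c\,t^{-\tau/a}$, with $c,C>0$ independent of $k$. The Cauchy
estimates and the formula $\sup_{t>0}t^qe^{-\sqrt t}=(2q/e)^{2q}$ give, for
$j\ge1$,
\[
\|y_j\|\le C_0^{\,j}\,\sup_{t\ge1}t^{\tau+j\tau/a}e^{-\sqrt t}
\le C_1^{\,j}\,(j!)^{2\tau/a}.
\]
The Taylor series of $\Phi$ at $y_0$ consists of $n$-linear maps $\Phi_n$ with
$\|\Phi_n\|\le C_2^n$, for some $C_2\ge1$. The coefficient of $\eps^j$ in
$\Phi\circ y$ is the sum of $\Phi_n(y_{j_1},\dots,y_{j_n})$ over the $2^{j-1}$
ways of writing $j=j_1+\dots+j_n$ with positive integers. Since
$j_1!\cdots j_n!\le j!$, its norm is at most $(2C_1C_2)^j(j!)^{2\tau/a}$.
\end{proof}

\appendix

\section{The frame in the complex strip}\label{sec:frame}

For a real embedding, the inverses in \eqref{Mdef} exist on $\torus^d$, which
is enough to state {\bf HND}. They may fail to exist elsewhere in the strip.
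We show that Theorem~\ref{main} still holds in that case, with the
normalization taken in another frame. Apart from {\bf HND}, the proof used only
that $M$ is holomorphic in the open strip and satisfies \eqref{Mprop}.

Let $L=DK_0^\top J(K_0)$. By \eqref{exact}, the closed set where $L$ has rank
less than $d$ is mapped into itself by $T_{-\omega}$. If it were not empty, it
would contain a translate of $\torus^d$. All the $d\times d$ minors of $L$
would then vanish identically, which is false on $\torus^d$. So these minors
have no common zero.

The open strip is a product of annuli, hence a Stein manifold. On a Stein
manifold, finitely many holomorphic functions without common zeros generate
the unit ideal; this is a standard consequence of Cartan's Theorem B
\cite[Chapter VII]{Hor73}. With Cramer's rule, it provides a holomorphic
matrix $V$ such that $LV=\Id$. The frame $[DK_0\,|\,V]$ satisfies
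\eqref{Mprop}, and it is invertible because $DK_0$, like $L$, has rank $d$.

On $\torus^d$ the kernel of $L$ is the range of $DK_0$, so
$V=J(K_0)^{-1}DK_0N_0+DK_0\,b$ for a matrix function $b$. The change of frame
replaces $S_0$ by $S_0+b-b^+$, which has the same average, and it does not
affect $\widetilde A_2=L^+D_\mu f_{\mu_0,0}(K_0)$. Hence {\bf HND} is
preserved.

\end{document}
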